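# Complete collective atomic recoil motion in an unsqueezed, Pauli-blocked, degenerate fermion gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that one linearly chirped pump pulse can make an entire degenerate fermion gas recoil collectively, without momentum squeezing and at any ratio of Fermi momentum to recoil momentum. The gas radiates into one mode of a ring cavity, and the chirp empties each momentum state before another atom needs it. For a weak pulse and an empty, lossless cavity we find the exact probability that the whole Fermi sea is displaced by one recoil. It depends on neither the Fermi momentum nor the temperature. We also prove that, with an arbitrarily small seed per atom, a pulse whose duration is independent of the atom number transfers a fraction arbitrarily close to one, at any temperature and with nonzero cavity loss. Both results hold for red and blue pump detunings.

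Collective atomic recoil motion arises when light scattered by a gas interferes with the pump and drives further scattering into the same mode [1,2]. Ketterle and Inouye [3] and Moore and Meystre [4] showed that such wave mixing does not require bosons. Fermions nevertheless face two obstacles. The width of the Fermi sea Doppler-broadens the recoil transition, and Pauli blocking closes it for many atoms. For recoil momentum $q$, Fermi momentum $k_F$ and $r=q/k_F\le2$, only a fraction $3r/4-r^3/16$ of a Fermi sphere has an empty state to recoil into. The remedy proposed in [3] is to squeeze the momentum distribution along the recoil direction. Wang et al. [5] realized it with $^{40}$K and observed collective recoil of part of the cloud.

Since then, superradiant self-organization of fermions in cavities has been predicted [6] and observed [7]. Recently, Orsi et al. [8] followed its threshold into the Pauli-blocked regime, where it rises with density. These works concern the formation of a density wave, and Pauli blocking remains a limitation in them. Separately, the frequency sweep of a mode coupled to two-level emitters has been analyzed [9] and solved [10,11]. In that problem every emitter has its own final state, so no emitter can block another. Chirped optical lattices are also known to transfer momentum by adiabatic passage when both beams are supplied from outside [12].

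In this Letter we show that Pauli blocking can be circumvented completely, with no squeezing, by a field that the gas itself generates. We solve the chirped recoil problem in two complementary limits, (A) a weak pulse applied to any number of atoms and (B) a fixed pulse applied to a large gas. In both, the fraction of atoms that recoil can be made arbitrarily close to one for every $k_F/q$. We know of no earlier scheme with this property.

Our system consists of $N$ noninteracting, spin-polarized fermions of mass $m$ in a periodic box, coupled by a far-detuned pump to one running-wave cavity mode $a$. With $\hbar=1$,

$$H=\sum_{\mathbf p}\frac{p^2}{2m}c^\dagger_{\mathbf p}c_{\mathbf p}-\Omega(t)\,a^\dagger a+g\,(a^\dagger B+aB^\dagger),\qquad B=\sum_{\mathbf p}c^\dagger_{\mathbf p+\mathbf q}c_{\mathbf p}. \tag{1}$$

All scattering orders are retained, and photons leave the mode at rate $\kappa$. The pump has constant amplitude. Its detuning from the dispersively shifted mode, $\Omega(t)=\Omega_i-\beta t$, falls from $\Omega_i$ to $\Omega_f=\Omega_i-W$ in a time $W/\beta$. We write

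$$G=g\sqrt N,\qquad \Lambda=2\pi G^2/\beta,\qquad K=\kappa W/\beta .$$

The atoms initially occupy a set $S$ of momentum states, and a thermal gas is a mixture of such configurations. Let $D$ be the number of states in the displaced set $S+\mathbf q$ that are empty after the pulse. The efficiency is $\eta=1-D/N$, and $\eta=1$ means that the whole gas has been rigidly displaced by one recoil.

The way around Pauli blocking is the order in which atoms are addressed. Equation (1) moves atoms along ladders $\mathbf p+\mathbb Z\mathbf q$. The link between $\mathbf p$ and $\mathbf p+\mathbf q$ is resonant when $\Omega$ equals

$$\omega_{\mathbf p}=\omega_r+\mathbf q\cdot\mathbf p/m,\qquad \omega_r=q^2/2m .$$

Successive links are $2\omega_r$ apart, so the sweep crosses at most $L=\lceil W/2\omega_r\rceil$ links of each ladder, from the top down. When the link above $\mathbf p$ is reached, state $\mathbf p$ still has its initial occupation, and state $\mathbf p+\mathbf q$ has just had its chance to empty. After this crossing, $\mathbf p+\mathbf q$ is never addressed again. The danger is an atom that fails to move. It blocks the atom beneath it, and the vacancy chain breaks. Further down the ladder, photons can then be reabsorbed from the field on which all the other atoms depend. We must show that such failures do not extinguish the field.

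Physically, each link is a Landau-Zener crossing. The nonresonant links produce light shifts whose accumulated phases do not vanish in a slow sweep, so the independence of the crossings needs proof. We give it in a form that covers both (A) and (B).

Consider levels $|s\rangle$ with energies $E_s$ linear in $\Omega$, each linked to finitely many others. Let the interaction-picture matrix elements be $\sqrt\beta\,v_{s's}(t)e^{i\varphi_{s's}}$, with $\dot\varphi_{s's}=E_{s'}-E_s$ and $|\ddot\varphi_{s's}|=\beta$ on each link. Assume that two links sharing a level are never resonant at the same $\Omega$. Assume also that finitely many crossings can be reached, none of them at the ends of the sweep. Finally, let each $v$ be bounded, with

$$\int_I|\dot v|\,dt=O(\beta^{1/4})\quad\text{on every interval } I\text{ of length }\beta^{-1/2}. \tag{2}$$

Put $\tau=\dot\varphi/\sqrt\beta$, and call $|\tau|<\beta^{-1/16}$ the window of a link. The *crossing rule* states that, up to an error whose norm vanishes as $\beta\to0$, a level acquires only a phase outside the windows of its links. Inside a window it passes to its partner with probability $1-e^{-2\pi|v|^2}$, where $v$ is evaluated at resonance.

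To prove the rule, let $U$ be the propagator. A trial state $\chi$ with residual $R=(i\partial_t-H)\chi$ has error $\|\int U(t_2,t)R(t)\,dt\|$ at time $t_2$. For each fixed level, $\|\partial_tU(t_2,t)|s\rangle\|=O(\sqrt\beta)$.

Inside a window, take for $\chi$ the two-level solution with $v$ frozen at resonance. By Eq. (2), freezing costs $O(\beta^{1/4}\beta^{-1/8})$. The other links have $|\dot\varphi|$ bounded below, so one integration by parts bounds their contribution by $O(\beta^{1/2-1/16})$. The window becomes infinitely long in $\tau$, and the two-level transition probability therefore tends to the Landau-Zener value [13].

Outside the windows, take

$$\chi=e^{-i\sigma}\Big(|s\rangle-\sum_{s'}\xi_{s'}e^{i\varphi_{s's}}|s'\rangle\Big),\qquad \xi_{s'}=\frac{v_{s's}}{\tau_{s's}},\qquad \dot\sigma=-\sqrt\beta\sum_{s'}v^*_{s's}\xi_{s'} .$$

Here $\xi=O(\beta^{1/16})$, and the residual is

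$$e^{i\sigma}R=-\sum_{s'}(i\dot\xi_{s'}+\dot\sigma\xi_{s'})e^{i\varphi_{s's}}|s'\rangle+\sqrt\beta\sum_{s'}\sum_{s''\ne s}v_{s''s'}\xi_{s'}e^{i\varphi_{s''s}}|s''\rangle .$$

The norm of the first sum integrates to $O(\int d\tau/\tau^2)+O(\beta^{1/4}\ln\beta^{-1})=O(\beta^{1/16})$. In the second sum, $\dot\varphi_{s''s}$ is linear in $\Omega$. It cannot vanish where the link $ss'$ is resonant, because two links at $s'$ would then be resonant together. The times at which $|\dot\varphi_{s''s}|<\beta^{1/4}$ thus have total length $O(\beta^{-3/4})$ and an integrand of size $O(\beta)$, and contribute $O(\beta^{1/4})$. Elsewhere, integration by parts gives $O(\beta^{1/4})\,(1+\int|\xi|\,d\tau)=O(\beta^{1/4}\ln\beta^{-1})$. This proves the rule.

In our applications the phases drop out. Each link is crossed once, so the final occupations fix the net transfer across every link. Only one history leads to each final state, and probabilities simply multiply.

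We first consider recoil that starts from the vacuum. We choose the box so that the $\omega_{\mathbf p}$ are distinct. This holds if the inverse squares of its sides are rationally independent and $\mathbf q$ has three nonzero components.

**(A)** *Let $\kappa=0$, let the mode start empty, and let the sweep cover $\omega_{\mathbf p}$ for all $\mathbf p\in S$. Take $g,\beta\to0$ at fixed $N$ and $\Lambda$, and put $x=e^{-\Lambda/N}$. For every $S$, the probability of displacing the entire gas is*

$$\Pr(D=0)=\prod_{n=1}^N(1-x^n). \tag{3}$$

*Let $M$ atoms have $\omega_{\mathbf p}$ within less than $2\omega_r$ of the largest initial value. Then the distribution of $D$ differs from*

$$\Pr(D_\infty=d)=x^d\prod_{n>d}(1-x^n) \tag{4}$$

*in total variation by at most*

$$\Pr(D_\infty>M/2L)+\Big(N+\frac1{1-x}\Big)x^{M/2}. \tag{5}$$

*In particular, let $N\to\infty$ with $L$ fixed, $M/N\to\mu>0$ and $\Lambda=c\ln N$. If $c>2L/\mu$, then $\eta\to1-1/c$ in probability.*

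To derive this, apply the crossing rule to the many-body Fock states, for which $v$ is constant. Suppose a link is crossed with $n$ photons present. If only its lower state is occupied, the atom emits with probability $1-x^{n+1}$, and otherwise we record a failure. If only its upper state is occupied, the atom absorbs with probability $1-x^n$. If both or neither are occupied, nothing happens.

A state of $S+\mathbf q$ ends up empty exactly when a failure occurs at the link below it, so $D$ counts the failures. Without failures, every atom finds its final state empty, and the $n$th atom emits with probability $1-x^n$. This gives Eq. (3).

The upper state of a link can be occupied at its crossing only after an earlier failure on the same ladder. Each failure thus leads to at most $L-1$ blocked or absorbing crossings. After $\ell$ atoms have been addressed, with $d$ failures so far,

$$n\ge \ell-Ld. \tag{6}$$

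The first $M$ atoms are each the highest on their ladder, and no absorption can occur while they are addressed. Extend their emission attempts to an infinite auxiliary sequence of unblocked attempts. In this sequence the numbers of failures between the $(n-1)$th and $n$th emissions are independent and geometric, with parameter $x^n$. Their sum $D_\infty$ has generating function $\prod_{n\ge1}(1-x^n)/(1-zx^n)$, and Euler's expansion of this product gives Eq. (4).

Suppose that at most $M/2L$ of the first $M$ attempts fail. By Eq. (6), the real gas then keeps $n\ge M/2$ until its next failure, so a further failure has probability at most $Nx^{M/2}$. In the auxiliary sequence, a further failure has probability at most $\sum_{n>M/2}x^n\le x^{M/2}/(1-x)$. If neither occurs, $D=D_\infty$. This proves Eq. (5).

Summing the geometric means and variances, and comparing the first sum with an integral, gives

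$$\frac N\Lambda\ln\frac N\Lambda\le\langle D_\infty\rangle\le\frac N\Lambda\Big[1+\ln\Big(1+\frac N\Lambda\Big)\Big],\qquad \mathrm{Var}\,D_\infty\le\frac{\pi^2N^2}{6\Lambda^2}. \tag{7}$$

For $\Lambda=c\ln N$, Chebyshev's inequality yields $D_\infty/N\to1/c$. If $c>2L/\mu$, the first term of Eq. (5) then vanishes, and the second is $O(N^{1-c\mu/2})\to0$. This completes the proof of (A).

Equations (3) and (4) are known for emitters that cannot block one another [10,11]. What is new is that they survive inside a Fermi sea of any depth. For a zero-temperature sphere with $r\le2$ one has $\mu=(3r^2-r^3)/4$ and can take $L=\lfloor2/r\rfloor+1$. At $k_F=q$, for example, $5/16$ of the atoms are initially blocked, yet $\eta\to1-1/c$ for every $c>12$. The process is collective: without stimulation by the photons already emitted, each atom would recoil with probability only $1-x\simeq c\ln N/N$.

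The limit in (A) resolves individual momentum states. We now take the opposite order of limits, in which the resonances form a continuum, and we include cavity loss.

**(B)** *Let the mode start in a coherent state with $\nu_0N$ photons, where $\nu_0>0$. Let $N\to\infty$ at fixed $G$, $\beta$ and $\kappa$. Suppose the distribution of the initial $\omega_{\mathbf p}$ tends to a bounded probability density $F$ with finite second moment, as it does for an ideal Fermi gas at any temperature. Then let $\beta\to0$ at fixed $\Lambda$ and $K$. The photon number per atom, as a function of the instantaneous detuning $\Omega=\omega$, converges uniformly to the solution of*

$$-\frac{d\nu}{d\omega}=w(\omega)\big[F(\omega)-h(\omega+2\omega_r)\big]-\frac KW\,\nu,\qquad w=1-e^{-\Lambda\nu},$$

$$h(\omega)=[1-w(\omega)]F(\omega)+w(\omega)\,h(\omega+2\omega_r), \tag{8}$$

*with $\nu(\Omega_i)=\nu_0$ and $h=F$ above $\Omega_i$. Let $\zeta$ be the weight of $F$ outside the sweep. Then, in this limit,*

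$$\langle\eta\rangle\ge1-\epsilon,\qquad \epsilon=\zeta+\exp\!\big(-\tfrac12\Lambda\nu_0e^{-K}\big),\qquad\text{provided that}\quad 2L\epsilon<\nu_0e^{-K}. \tag{9}$$

Because $F$ has a finite second moment, $L\zeta\to0$ as the sweep is widened in both directions. For any $\nu_0$ and $K$, we can therefore make $\epsilon$ as small as desired by choosing first the sweep and then $\Lambda$. A sufficiently small $\beta$ then defines a pulse, independent of $N$, with $\liminf_{N\to\infty}\langle\eta\rangle\ge1-2\epsilon$.

We begin the proof with the limit $N\to\infty$. Let $z=e^{i\mathbf q\cdot\mathbf r}$, and let $\alpha(t)$ solve the wave-mixing equations

$$H_1=\frac{p^2}{2m}+G(\alpha^*z+\alpha z^\dagger),\qquad \dot\alpha=(i\Omega-\kappa/2)\alpha-iGb,\qquad \nu=|\alpha|^2. \tag{10}$$

Here each atom evolves under $H_1$ from a plane wave, and $b$ is $\langle z\rangle$ averaged over $F$. To justify Eq. (10) we use the particle-counting method of [14], with explicit constants.

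Let $\gamma(t)$ project onto the $N$ orbitals of $S$ evolved under $H_1$, and put $\gamma^\perp=1-\gamma$. For a one-atom operator $O$, write $\hat O$ for its sum over atoms. Define

$$A=a-\sqrt N\alpha,\qquad X=\langle A^\dagger A\rangle,\qquad \mathcal N=\widehat{\gamma^\perp},\qquad Y=\langle\mathcal N\rangle ,$$

and the seminorm $\|Q\|_\rho=\langle Q^\dagger Q\rangle^{1/2}$ in the exact state. If $\|O\|\le1$, then

$$\|\hat O-\mathrm{tr}\,O\gamma\|_\rho\le4\sqrt{N(Y+1)}. \tag{11}$$

To see this, split $O$ into four blocks using $\gamma$ and $\gamma^\perp$. After the trace is subtracted, the two diagonal blocks act on $\mathcal N$ particles and $\mathcal N$ holes. Each is bounded by $\|\mathcal N\|_\rho\le\sqrt{NY}$. The block $\gamma O\gamma^\perp$ is a sum of $N$ pair-annihilation terms, and the Cauchy-Schwarz inequality bounds it by $\sqrt{NY}$. The last block is the adjoint of an operator of that type. The commutator of such an operator with its adjoint is at most $N$, which gives the bound $\sqrt{N(Y+1)}$.

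Put $b_S=\mathrm{tr}(z\gamma)/N$. Cavity loss only decreases $X$. Apply Eq. (11) to $O=z$ and to $O=[\gamma,z]$, both of norm at most one. The exact equations of motion then give

$$\dot X\le2g\sqrt X\,\|B-Nb\|_\rho\le8G\sqrt{X(Y+1)}+2G\sqrt{NX}\,|b_S-b|,$$

$$\dot Y\le2g\sqrt X\,\|[B,\mathcal N]\|_\rho\le8G\sqrt{X(Y+1)} .$$

Since $X=Y=0$ initially, Gronwall's inequality yields

$$\frac{X+Y+1}N\le e^{9Gt}\Big(\frac1N+G\int_0^t|b_S-b|^2dt'\Big). \tag{12}$$

The contribution of an orbital to $b_S$ is a bounded continuous function of its initial $\omega_{\mathbf p}$, so $b_S\to b$. By Eqs. (11) and (12), the photon number per atom and $\langle\eta\rangle$ converge to the values given by Eq. (10).

Next we show that the self-generated field is smooth enough for the crossing rule. Below, $C$ denotes constants independent of $\beta$. Let $j=\mathbf q\cdot\mathbf p/q^2$, and let $P(t)=\langle j\rangle_t-\langle j\rangle_0$ be the mean number of recoils per atom. Equation (10) gives $\dot\nu=\dot P-\kappa\nu$, or

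$$\nu(t)=\nu_0e^{-\kappa t}+P(t)-\kappa\int_0^te^{-\kappa(t-t')}P(t')\,dt'. \tag{13}$$

Hence $\sup\nu\le C(1+\sup\langle j^2\rangle^{1/2})$. The energy $\mathcal E=\omega_r\langle j^2\rangle-\Omega\nu+2G\,\mathrm{Re}(\alpha^*b)$ obeys

$$\dot{\mathcal E}=(\beta+\kappa\Omega)\nu-\kappa G\,\mathrm{Re}(\alpha^*b).$$

Integrating over the time $W/\beta$ gives $\sup\langle j^2\rangle\le C(1+\sup\nu)$. Together, these two inequalities bound $\nu$ and $\langle j^2\rangle$ uniformly in $\beta$.

The Doppler width now works in our favor, through a smoothing estimate of Kato's type [15]. Let $\varrho(\omega,\omega')$, with $\omega'-\omega\in2\omega_r\mathbb Z$, be the one-atom density matrix per unit frequency, summed over transverse momenta. Its norm

$$\|\varrho\|^2=\int d\omega\sum_{\omega'}|\varrho(\omega,\omega')|^2=\int F^2d\omega$$

is conserved. Under free motion, $b(t)=\int\varrho(\omega,\omega+2\omega_r)e^{i\omega t}d\omega$, so Plancherel's theorem gives $\int|b|^2dt\le2\pi\|\varrho\|^2$. The optical potential adds to $\dot\varrho$ a commutator of norm at most $4G|\alpha|\,\|\varrho\|$. Duhamel's formula and the triangle inequality therefore give, on any interval $I$,

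$$\Big(\int_I|b|^2dt\Big)^{1/2}\le\sqrt{2\pi}\,\|\varrho\|\Big(1+4G\int_I|\alpha|\,dt\Big). \tag{14}$$

If $I$ has length $\beta^{-1/2}$, the right side is at most $C$, so $\int_I|b|\,dt\le C\beta^{-1/4}$. The coupling in the crossing rule is $v=(\Lambda/2\pi)^{1/2}\alpha^*e^{i\int\Omega\,dt}$. It satisfies $|\dot v|\le C(\sqrt\beta\,|b|+\beta)$, and Eq. (2) follows.

An atom on either side of the link at $\omega$ thus crosses it with probability $w=1-e^{-\Lambda\nu}$, where $\nu$ is the actual value at resonance. Just before the crossing, the lower state has density $F(\omega)$. The upper state has the density $h(\omega+2\omega_r)$ left there by the previous crossing. This gives the second line of Eq. (8), and a net upward flux $w[F(\omega)-h(\omega+2\omega_r)]$.

The crossing rule applies for almost every initial frequency. The fraction of atoms whose ladder is inside a window tends to zero uniformly in time. Dominated convergence and the bound on $\langle j^2\rangle$ therefore give

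$$P(t)=\int_{\Omega(t)}^{\Omega_i}w(\omega)\big[F(\omega)-h(\omega+2\omega_r)\big]d\omega+o(1)$$

uniformly in $t$. With Eq. (13), this is the integral form of Eq. (8) up to a vanishing error. The function $w$ is Lipschitz in $\nu$, and $h$ is built from $w$ and the bounded function $F$ in at most $L$ steps. Gronwall's inequality then gives uniform convergence to the unique solution of Eq. (8).

It remains to prove Eq. (9). An atom that starts at $\omega$ within the sweep recoils with probability $w(\omega)$ and is then left alone, so $\langle\eta\rangle\ge\int_{\Omega_f}^{\Omega_i}Fw\,d\omega$. Only atoms that fail, or that start outside the sweep, can absorb photons, and each absorbs at most $L$. Consequently

$$\nu(\omega)\ge\nu_0e^{-K}-L\Big[\zeta+\int_\omega^{\Omega_i}F(1-w)\,d\omega'\Big].$$

As long as $\nu\ge\nu_0e^{-K}/2$, the bracket is at most $\epsilon$. The proviso in Eq. (9) then makes the right side strictly larger than $\nu_0e^{-K}/2$, so $\nu$ can never fall to that value. The bracket is therefore at most $\epsilon$ at the end of the sweep, which completes the proof of (B). The net number of photons radiated per atom is at least $1-(L+1)\epsilon$, so almost all of the light comes from the gas when $\nu_0$ is small.

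The two limits agree where they can be compared. Without loss, and before any blocked link is reached, Eq. (8) integrates to $e^{\Lambda\nu}-1=(e^{\Lambda\nu_0}-1)e^{\Lambda f}$, where $f$ is the fraction of atoms addressed. For large $\Lambda f$, the fraction left behind is $-\Lambda^{-1}\ln(1-e^{-\Lambda\nu_0})$. Formally setting $\nu_0=1/N$ to represent the vacuum reproduces the leading term $\Lambda^{-1}\ln(N/\Lambda)$ of $\langle D_\infty\rangle/N$ in Eq. (7).

We also examine the sign of the pump detuning from the atomic line. In a uniform gas the light shifts are constants, and reversing this detuning only changes $g$ to $-g$. The substitution $a\to-a$ undoes the change and leaves the loss term invariant. Every recoil probability is therefore the same for red and blue pumps, provided that $\Omega$ is measured from the shifted mode. This extends the symmetry observed in [5] to the regime of complete transfer.

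Finally, we note the limits of these results. They are theorems about Eq. (1), which omits trapping, collisions and scattering into other modes, and we report no experiment or simulation. Unlike the free-space arrangement of [5], the scheme needs a cavity whose linewidth is well below the recoil frequency and whose storage time is comparable to the pulse length. Cavities that resolve the recoil exist [16], but we have not established that present ones suffice. Both (A) and (B) are asymptotic, and Eq. (12) is too crude to say how large $N$ must be in practice. We have not proved the result for a vacuum start when the momentum states are unresolved, although the agreement of the two limits suggests that it holds there too.

In conclusion, we have shown that a chirped pump can drive collective recoil of a whole degenerate fermion gas. Within the single-mode model, (1) momentum squeezing is unnecessary, and the efficiency can approach one at any Fermi momentum and temperature; (2) for a weak pulse, the probability of displacing the entire Fermi sea is exactly the same as if there were no Pauli blocking; and (3) the process is symmetric between red and blue pump detunings.

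## References

[1] R. Bonifacio and L. De Salvo, Nucl. Instrum. Methods A **341**, 360 (1994).

[2] S. Inouye et al., Science **285**, 571 (1999).

[3] W. Ketterle and S. Inouye, Phys. Rev. Lett. **86**, 4203 (2001).

[4] M. G. Moore and P. Meystre, Phys. Rev. Lett. **86**, 4199 (2001).

[5] P. Wang, L. Deng, E. W. Hagley, Z. Fu, S. Chai, and J. Zhang, arXiv:1006.3250; Phys. Rev. Lett. **106**, 210401 (2011).

[6] J. Keeling, M. J. Bhaseen, and B. D. Simons, Phys. Rev. Lett. **112**, 143002 (2014); F. Piazza and P. Strack, ibid., 143003; Y. Chen, Z. Yu, and H. Zhai, ibid., 143004.

[7] X. Zhang et al., Science **373**, 1359 (2021); V. Helson et al., Nature **618**, 716 (2023).

[8] F. Orsi, E. Fedotova, R. P. Bhatt, M. Eichenberger, L. Dubois, and J.-P. Brantut, arXiv:2603.08691.

[9] A. Altland, V. Gurarie, T. Kriecherbauer, and A. Polkovnikov, Phys. Rev. A **79**, 042703 (2009).

[10] N. A. Sinitsyn and F. Li, arXiv:1602.03136.

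[11] C. Sun and N. A. Sinitsyn, arXiv:1606.08430.

[12] E. Peik, M. Ben Dahan, I. Bouchoule, Y. Castin, and C. Salomon, Phys. Rev. A **55**, 2989 (1997).

[13] C. Zener, Proc. R. Soc. London A **137**, 696 (1932). Two levels with constant coupling $V$, whose energy difference is swept from $-\infty$ to $\infty$ at rate $\beta$, are interchanged with probability $1-e^{-2\pi|V|^2/\beta}$.

[14] P. Pickl, Lett. Math. Phys. **97**, 151 (2011); N. Benedikter, M. Porta, and B. Schlein, arXiv:1305.2768; N. Leopold and S. Petrat, arXiv:1807.06781.

[15] T. Kato, Math. Ann. **162**, 258 (1966).

[16] S. Bux et al., arXiv:1101.2391.
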